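\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\vp}{\varpi}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Drig}{\mathbf{D}_{\mathrm{rig}}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
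\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Local signs and the parity conjecture]{Local signs at the boundary of
the cyclotomic disc and the parity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johansson and Newton proved the parity conjecture for Hilbert modular forms
with trivial central character and finite slope at an odd, totally split
prime $p$ (with an auxiliary hypothesis over fields of odd degree). We give a
short proof of their theorem. One congruence modulo $p$ reduces it to the
known case of parallel weight $2$, once we know how the Bloch--Kato condition
at $p$ changes under a congruence. We find this by evaluating a single
invertible function at the centre and near the boundary of the disc of
cyclotomic characters. The proof uses neither eigenvarieties nor the $p$-adic
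local Langlands correspondence, and assumes nothing about the residual
representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local signs and the boundary of the cyclotomic disc}
Johansson and Newton \cite{JN} proved the parity conjecture for finite slope
Hilbert modular forms by joining a given form to one of parallel weight $2$,
where the conjecture is a theorem of Nekov\'a\v{r} \cite{NekII}, through a
chain of $p$-adic families. To obtain the chain they construct partial
eigenvarieties and extend to them the halo theorem of Liu, Wan and Xiao
\cite{LWX}. To carry the parity along it they construct and triangulate
families of Galois representations, and apply a theorem of Pottharst and Xiao
\cite{PX}.

A second approach is due to Burungale, Kobayashi, Nakamura and Ota
\cite{BKNO}. Using the $p$-adic local Langlands correspondence, they compute
the Mazur--Rubin local constant of any two congruent symplectic self-dual de
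Rham representations of $G_{\Qp}$ of rank two. They deduce the parity
conjecture with no finite slope hypothesis, for residually irreducible forms.

In this note we show that, in the finite slope case, the local constant can
be read off from a computation of leading terms (Theorem \ref{thm:local}).
The theorem of \cite{JN} then follows from one elementary congruence. The only
$p$-adic deformation that appears is the cyclotomic one.

The idea is as follows. The Lagrangians of the quadratic space
$H^1(\Qp,\ol{T})$ fall into two families, distinguished by the sign of a
determinant, and we must decide which family contains the reduction of the
Bloch--Kato subgroup of a lift $T$. A triangulation with characters
$\delta,\delta'$ spreads this subgroup over the open disc of cyclotomic
characters. The determinant becomes an invertible function on the disc, so its
value at the centre can be found, modulo the maximal ideal, on any circle. On
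circles near the boundary a uniformiser of the coefficient field is negligible
compared with the variable. There the lift $T$ enters only through the scalar
$\delta'(-1)$, which is essentially the root number.

\subsection{The parity conjecture}
Let $F$ be a totally real field of degree $d$. Let $g$ be a cuspidal Hilbert
newform over $F$ with even weights $k_1,\dots,k_d\geq 2$, whose automorphic
representation $\Pi$ has trivial central character. For a place $\lambda\mid p$
of its Hecke field $E$, let $V_{g,\lambda}$ be the associated Galois
representation, normalised so that its determinant is the cyclotomic character
$\chi$. The centre of the functional equation of $L(V_{g,\lambda},s)$ is then
$s=0$. The following is the main theorem of \cite{JN}. We prove it in
Section \ref{sec:parity}.

\begin{theorem}\label{thm:main}
Assume that $p$ is odd and totally split in $F$, and that $\Pi_v$ is not
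supercuspidal for any $v\mid p$. If $d$ is odd, assume also that $\Pi_{v_0}$ is
not a principal series for some finite place $v_0\nmid p$. Then
\[
\dim_{E_\lambda}H^1_f(F,V_{g,\lambda})\equiv
\ord_{s=0}L(V_{g,\lambda},s)\pmod 2 .
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item We quote three results about parity. The first is the weight $2$
theorem, which is also the starting point of \cite{JN}. The other two are the
formula of Mazur and Rubin \cite{MR} and Nekov\'a\v{r}'s evaluation of its
terms away from $p$ \cite{NekI}; both already enter the proof of the weight $2$
theorem. No result of \cite{JN}, \cite{PX} or \cite{BKNO} is used.
\item The use of congruences to prove parity statements comes from
\cite{MR,NekI,NekII,BKNO}. The statement of Theorem \ref{thm:local} is a
special case of the compatibility theorem in \cite[\S1.3.1]{BKNO}. Our
contribution is its proof.
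\item Comparing the centre of the cyclotomic disc with its boundary is the
principle behind the familiar congruence between Selmer ranks and
$\lambda$-invariants \cite{Gre}. It has been applied globally to congruent
representations in \cite{HL} and \cite{GJS}, under Iwasawa-theoretic
hypotheses which a local argument does not need. Our determinant stands in,
modulo the maximal ideal, for Kato's local $\eps$-isomorphism (see
\cite{Nak}). The residue formula in Lemma \ref{lem:classes} and the estimate
of Lemma \ref{lem:estimate} are simple cases of computations of Colmez
\cite[Ch.~V]{Col}, \cite[Ch.~VI]{ColM}; see also \cite[\S1]{Che}.
\end{enumerate}
\end{remark}

\section{The local constant at $p$}\label{sec:local}

\subsection{Notation}
Throughout, $p$ is odd and $L/\Qp$ is a finite extension, with ring of integers
$\OO$, uniformiser $\vp$ and residue field $\F$. Our two theorems are
insensitive to finite extensions of $L$, so we enlarge $L$ when convenient.

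Write $\sigma_a\in\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$ for the element
corresponding to $a\in\Zp^\times=\Delta\times\Gamma$, where $\Delta=\mu_{p-1}$
and $\Gamma=1+p\Zp$. Put
\[
\sigma=\sigma_{-1},\qquad \gamma=\sigma_{1+p},\qquad X=\gamma-1,\qquad
\Lambda=\OO[[\Gamma]]=\OO[[X]].
\]
Let $\cH\supset\Lambda$ be the ring of power series over $L$ converging on
$|X|<1$, and let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$. Let $\sR$
be the Robba ring over $L$ in the variable $\pi$, with its operators
$\varphi,\psi,\sigma_a$, and let $\sR^+$ be its subring of power series. For a
character $\tau$ of $\Qp^\times$, let $\sR(\tau)=\sR e_\tau$ be the associated
$(\varphi,\Gamma)$-module; thus $\Drig(\chi)=\sR(x|x|)$.

We write $|\cdot|_r$ for the Gauss norm of radius $r$, in either variable. It
is multiplicative, and is preserved by $\iota$ and $\sigma$. We write
$f\sim f'$ if $|f-f'|_r<|f|_r$. \emph{Assertions involving $r$ are made for all
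$r<1$ sufficiently close to $1$.} We shall use two elementary facts. A unit
$f\in\cH^\times$ satisfies $f\sim f(0)$. An element $f$ of the localisation
$\Lambda_{(\vp)}$, whose reduction in $\F((X))$ has leading term $\ol{c}X^j$,
satisfies $f\sim cX^j$ for any lift $c$ of $\ol c$, and hence
$f^\iota\sim(-1)^jf$.

\begin{definition}\label{def:fs}
Let $V$ be a two-dimensional de Rham representation of $G_{\Qp}$ with
determinant $\chi$, and let $N$ be its monodromy operator. We call $V$
\emph{good} if there is an exact sequence
\[
0\to\sR(\delta)\to\Drig(V)\xrightarrow{\ \pr\ }\sR(\delta')\to0,
\qquad \delta=x^k\mu,\quad\delta'=x^{1-k}|x|\mu^{-1},
\]
with $k\geq1$ and $\mu$ smooth, such that one of the following holds:
\begin{itemize}
\item[(PS)] $N=0$ and $\mu(p)\notin p^{\Z}$;
\item[(St)] $N\neq0$ and $\mu=\eta|x|$ with $\eta^2=1$.
\end{itemize}
We put $e(V)=1$ in case (St) with $\eta=1$, and $e(V)=0$ otherwise.
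\end{definition}

Let $V$ be good. Its Weil--Deligne representation has constituents $\mu$ and
$|x|\mu^{-1}$, so its root number is $\eps(V)=(-1)^{e(V)}\mu(-1)$. We set
\begin{equation}\label{eq:eps}
\hat\eps(V)=(-1)^k\eps(V)=-(-1)^{e(V)}\delta'(-1).
\end{equation}
In both cases $D_{\mathrm{cris}}(V)^{\varphi=1}=0$. Hence
$H^0(\Qp,V)=H^2(\Qp,V)=0$, and $H^1_f=H^1_g$ is an isotropic line in the
quadratic plane $H^1(\Qp,V)$. Moreover
\begin{equation}\label{eq:BK}
H^1_f(\Qp,V)=\mathrm{im}\bigl(H^1(\sR(\delta))\to H^1(\Qp,V)\bigr).
\end{equation}
Indeed, every extension of $\sR$ by $\sR(\delta)$ is de Rham because $k\geq1$,
so the image lies in $H^1_g$. It is non-zero because
$\dim H^1(\sR(\delta))>\dim H^0(\sR(\delta'))$, by duality and the Euler
characteristic formula \cite{LiuR}.

A \emph{lattice} will mean a Galois-stable $\OO$-lattice $T$ together with an
isomorphism $\wedge^2T\cong\OO(1)$. Put $\ol T=T/\vp T$. Let
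$\cF(T)\subset H^1(\Qp,\ol T)$ be the reduction of the set of classes in
$H^1(\Qp,T)$ which map into $H^1_f(\Qp,V)$. Two lattices $T,T'$ are
\emph{congruent} if we are given an isomorphism $\ol T\cong\ol{T'}$ respecting
the Galois actions and the alternating forms. Their Mazur--Rubin constant is
then
\[
\kappa(T,T')=\dim_\F\cF(T)/(\cF(T)\cap\cF(T')).
\]

\begin{theorem}\label{thm:local}
If $T$ and $T'$ are congruent lattices in good representations $V$ and $V'$,
then
\[
(-1)^{\kappa(T,T')}=\hat\eps(V)/\hat\eps(V').
\]
\end{theorem}

We fix such $T$ and $T'$ for the rest of this section.

\subsection{The determinant of a Lagrangian}
Let $B$ be a commutative $\Z[1/2]$-algebra with an involution $\iota$. Let $P$
be a free $B$-module of rank $2s$ with a fixed basis and a perfect Hermitian
form $h$, linear in the first variable. A \emph{frame} is a tuple
$a=(a_1,\dots,a_s)$ in $P$ with all $h(a_i,a_j)=0$, for which there exist
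$a_1^*,\dots,a_s^*$ such that $(h(a_j^*,a_i))$ is the identity matrix. The Gram
matrix of the $a_i$ and $a_j^*$ is then invertible, so they form a basis, and
the $a_j^*$ are unique modulo the span of the $a_i$. Therefore
\[
u(a)=\det(a_1,\dots,a_s,a_1^*,\dots,a_s^*)\in B^\times
\]
is well defined, and it commutes with base change. Changing $a$ by a matrix of
determinant $t\in B^\times$ multiplies $u(a)$ by $t/t^\iota$.

If $\iota$ is trivial, $u(a)$ thus depends only on the span of $a$. If moreover
$B$ is a field, any two Lagrangians satisfy
\begin{equation}\label{eq:families}
u(\cF)/u(\cF')=(-1)^{\dim\cF/(\cF\cap\cF')}.
\end{equation}
To see this, choose a hyperbolic basis with $\cF=\langle a_1,\dots,a_s\rangle$
and $\cF'=\langle a_1^*,\dots,a_j^*,a_{j+1},\dots,a_s\rangle$. The two
determinants differ by $j$ transpositions.

\subsection{Iwasawa cohomology}\label{ssec:iw}
All Iwasawa cohomology is taken along the cyclotomic $\Zp$-extension
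$\bigcup_nK_n$ of $\Qp$. To make the same choices for $T$ and $T'$, consider
the representation $T\times_{\ol T}T'$ over the local ring
$\OO'=\OO\times_\F\OO$. Its Iwasawa cohomology complex is perfect over
$\OO'[[\Gamma]]$ and commutes with base change \cite[Prop.~1.6.5]{FK}.
Represent it by a minimal complex of free modules $C^0\to C^1\to C^2$, so that
$C^i\otimes\F=H^i(\Qp,\ol T)$, and choose bases. The cup product is
represented by a pairing of complexes, which we make Hermitian by averaging it
with its transpose. It is perfect in each degree, by Tate duality for $\ol T$
and Nakayama's lemma.

Specialising along the two projections $\OO'\to\OO$ gives complexes for $T$ and
$T'$ \emph{which coincide modulo $\vp$, together with their bases and
pairings}. From now on $C$ denotes the complex for $T$. Let $P=C^1$, with its
Hermitian form $h$. Its rank is $2s$, where $s=1+\dim H^0(\Qp,\ol T)$, and
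$s\leq2$ because $\det\ol T\neq1$.

Suppose $s=2$, and let $w\in P$ be the image of the basis of $C^0$. By the
Leibniz rule the second differential is $\pm h(\cdot,w)$. So $w$ is isotropic,
and for a $\Lambda$-algebra $B$ with compatible involution,
\[
H^1(C\otimes B)=w^\perp/Bw,\qquad H^2(C\otimes B)=B/h(P\otimes B,w).
\]
The vector $w$ is non-zero modulo $\vp$ because $H^0_\Iw(\ol T)=0$, and
non-zero modulo $X$ because $H^0(\Qp,V)=0$. We write the proof for $s=2$.
\emph{If $s=1$, delete $w$, $w_0$ and $w^*$ from every formula below, read
$w^\perp$ as the whole module, and put $\nu=1$.}

The cocycles in $P/XP$ whose class lies in $H^1_f(\Qp,V)$ form a saturated
isotropic submodule of rank $s$, and its reduction is $\cF(T)$. Hence, if $f$
represents a generator of $H^1_f(\Qp,V)$, then
\begin{equation}\label{eq:uT}
u_T:=u(w(0),f)\ \text{ lies in $\OO^\times$ and reduces to $u(\cF(T))$.}
\end{equation}
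Our task is to compute $u_T$ modulo $\vp$.

Put $Y=H^1(C)$, $\ol Y=H^1(C/\vp)$ and $Y_\cH=H^1(C\otimes\cH)$, and let $Y'$
be the analogue of $Y$ for $T'$. The cokernel of $Y\to\ol Y$ is $H^2(C)[\vp]$.
It is finite, since $w\not\equiv0\pmod\vp$ makes $H^2(C)$ finitely generated
over $\OO$.

For a $(\varphi,\Gamma)$-module $D$, let $H^1_\Iw(D)$ and $H^2_\Iw(D)$ be the
kernel and cokernel of $\psi-1$ on $D^\Delta$. Let $D^\dagger$ be the
overconvergent module of $T$. It is free over the discrete valuation ring
$\OO_{\mathcal E}^\dagger\subset\sR$ of series with integral coefficients, and
$\ol D=D^\dagger/\vp$ is the module of $\ol T$ over $\F((\pi))$. We use the
following standard descriptions.
\begin{enumerate}
\item[(a)] We have $Y=H^1_\Iw(D^\dagger)$ and $\ol Y=H^1_\Iw(\ol D)$. The
operator $X$ is bijective on $\ol D^{\psi=0}$. Put $\gamma_n=\gamma^{p^n}$. Up
to a non-zero constant, the image of $y\in\ol Y$ in $H^1(K_n,\ol T)$ is the
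class of the Herr cocycle $((\gamma_n-1)^{-1}(\varphi-1)y,\,y)$. See
\cite[\S I.5, Thm.~II.1.3, Prop.~III.3.2]{CC}.
\item[(b)] We have $H^i(C\otimes\cH)=H^i_\Iw(\Drig(V))$, compatibly with (a)
and with cup products. For $D$ over $\sR$, specialisation at $X=0$ is a
functorial injection $H^1_\Iw(D)/X\hookrightarrow H^1(D)$. See
\cite[Thm.~4.4.8, Cor.~4.4.11]{KPX}. In particular the image of
$H^1_\Iw(\sR(\delta))$ in $Y_\cH$ is isotropic, because $\wedge$ vanishes on
$\sR(\delta)$.
\end{enumerate}

Finally, on any of these modules $D$ we define
\[
\Theta(y)=\psi\bigl((1+\pi)^{-1}y\bigr),\qquad \gamma*z=(1+\pi)\gamma(z).
\]
Then $\Theta\varphi=0$ and $\Theta(\gamma y)=\gamma*\Theta(y)$. Since
$D^{\psi=0}=\bigoplus_{a\in\Delta}(1+\pi)^a\varphi(D)$, the map $\Theta$
restricts to a bijection $(D^{\psi=0})^\Delta\to D$, with inverse
\begin{equation}\label{eq:inverse}
z\mapsto\sum_{a\in\Delta}(1+\pi)^a\varphi(\sigma_az).
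\end{equation}

\subsection{Two classes modulo $\vp$}
We compare $T$ with $T'$ by means of the following classes.

\begin{lemma}\label{lem:classes}
After enlarging $L$, there are $\ol y_1,\ol y_2\in\ol Y$, lifting both to $Y$
and to $Y'$, such that:
\begin{enumerate}
\item $\Theta\ol y_1$ and $\Theta\ol y_2$ are fixed by $\sigma$ and form a basis
of $\ol D$;
\item $h(\ol y_1,\ol y_1)=0$, and $h(\ol y_1,\ol y_2)\in\F[[X]]$ is non-zero of
odd valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\ol D$ contains a line $\ell$ stable under $\Zp^\times$. This is clear
if $\ol T$ is reducible. If $\ol T$ is absolutely irreducible, it is isomorphic
to its unramified quadratic twist. So $\ol D$ has a linear automorphism $J$
which commutes with $\Zp^\times$ and anticommutes with $\varphi$. By Schur's
lemma we may enlarge $\F$ and scale $J$ so that $J^2=1$. As $J\neq\pm1$, either
eigenspace will do.

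By Hilbert's Theorem 90, $\ol D$ has a $\sigma$-fixed basis $z_1,z_2$ with
$z_1\in\ell$. Put $q=\pi\sigma(\pi)$. For $j$ large and $z\in q^j\F[q]z_i$, the
element $c$ given by \eqref{eq:inverse} satisfies $\varphi^n(c)\to0$. Then
$y=\sum_{n\geq0}\varphi^n(c)$ lies in $\ol Y$, depends linearly on $z$, and
satisfies $\Theta y=z$. The images of $Y$ and $Y'$ have finite codimension in
$\ol Y$, so for some $z\neq0$ the class $y$ lies in both. Replace $z_i$ by this
$z$ and put $\ol y_i=y$. This gives (1).

Next we describe the action of $X*$ on $\ell$. The series $\gamma(z_1)/z_1$
lies in $1+\pi\F[[\pi]]$, since $\gamma^{p^n}\to1$. It is fixed by $\sigma$, so
it lies in $1+\pi^2\F[[\pi]]$. So does $\gamma(\pi)/\pi=1+\pi^{p-1}+\pi^p$.
Hence $X*z\in\pi(1+\pi\F[[\pi]])z$ for every $z\in\ell$. By completeness $X*$
is bijective on $\ell$, and
\begin{equation}\label{eq:line}
X^{-i}*z_1\in\pi^{-i}\F[[\pi]]^\times z_1\qquad(i\in\Z).
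\end{equation}

Let $\langle\ ,\ \rangle_n$ be the Tate pairing over $K_n$. The functional
$\Res(f)=\mathrm{res}_0(f\,d\pi/(1+\pi))$ on $\wedge^2\ol D=\F((\pi))(1)$ is
invariant under $\varphi$, $\psi$ and $\Zp^\times$. By \cite{Her}, two cocycles
$(b,y)$ and $(b',y')$ pair to $\Res(y\wedge\gamma_nb'-b\wedge\varphi y')$, up
to a non-zero constant which we ignore. Apply this to the cocycles in (a), and
put $c=(1-\varphi)y$ and $c'=(1-\varphi)y'$. The terms $b\wedge\varphi y'$ and
$\varphi y\wedge\gamma_nb'$ are killed by $\psi$, and $\gamma_n-1=X^{p^n}$.
Therefore
\[
\langle y,y'\rangle_n=-\Res\bigl(c\wedge\gamma_n(\gamma_n-1)^{-1}c'\bigr)
=\Res(X^{-p^n}c\wedge c')
=(p-1)\Res\bigl((X^{-p^n}*\Theta y)\wedge\sigma\Theta y'\bigr).
\]
For the last equality, expand both factors by \eqref{eq:inverse}; only the
pairs of indices $(a,-a)$ survive $\psi$.

Take $y=X^{p^n-i}\ol y_1$ with $i\leq p^n$. By \eqref{eq:line}, the right-hand
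side is first non-zero when $i=1+\ord_\pi(z_1\wedge\sigma\Theta y')$. By
Shapiro's lemma, the left-hand side is the coefficient of the identity element
in
\[
X^{p^n-i}h(\ol y_1,y')\in\F[\Gamma/\Gamma^{p^n}]=\F[X]/(X^{p^n}).
\]
Since $X^{p^n-1}$ is the sum of all the group elements, this is first non-zero
when $i=1+\ord_Xh(\ol y_1,y')$. Letting $n$ grow, we obtain
\[
\ord_Xh(\ol y_1,y')=\ord_\pi(z_1\wedge\sigma\Theta y'),
\]
where both sides may be infinite. Now $z_1\wedge z_1=0$. The element
$z_1\wedge z_2$ is non-zero and fixed by $\sigma$, so it has odd valuation,
because $\chi(\sigma)=-1$. This proves (2).
\end{proof}

\subsection{The regulator}
Write $e'=e_{\delta'}$. Near the boundary, $X*$ again acts as multiplication by
$\pi$ to leading order.

\begin{lemma}\label{lem:estimate}
Let $A\in\cH$ and $f\in\sR$ be non-zero, and write $A*(fe')=\tilde fe'$. Then
$\tilde f\sim A(\pi)f$. In particular $\sR(\delta')$ is a torsion-free
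$\cH$-module under $*$.
\end{lemma}

\begin{proof}
We have $|\gamma(\pi)/\pi-1|_r=r^{p-1}\leq r^2$ and $|\delta'(1+p)-1|\leq r^2$.
So the difference $(1+\pi)(\delta'(1+p)\gamma-1)$ between $X*$ and
multiplication by $\pi$ has operator norm at most $r^2$. By induction, the
difference between $X^i*$ and $\pi^i$ has norm at most $r^{i+1}$. Summing over
$i$ gives $|\tilde f-A(\pi)f|_r\leq r|A|_r|f|_r$.
\end{proof}

We recall the Iwasawa theory of a module $\sR(\tau)$ of rank one (see
\cite[\S2]{Che} or \cite[\S4.1]{Nak}).
\begin{enumerate}
\item[(R1)] Under $*$, the module $\sR^+(\tau)$ is free over $\cH$ with basis
$e_\tau$.
\item[(R2)] The map $\psi-1$ is surjective on $\sR^+(\tau)$. The map
$1-\varphi:\sR^+(\tau)^{\psi=1}\to\sR^+(\tau)^{\psi=0}$ is bijective unless
$\tau(p)=p^{-i}$ with $i\geq0$. In that case its kernel and cokernel are lines
on which $\Zp^\times$ acts by $x^i\tau$.
\item[(R3)] The map $\psi-1$ is bijective on $\sR(\tau)/\sR^+(\tau)$ unless
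$\tau(p)=p^i$ with $i\geq0$. In that case its kernel and cokernel are lines on
which $\Zp^\times$ acts by $x^{-i-1}\tau$.
\end{enumerate}
Here (R1) is the Mellin transform. The lines in (R2) and (R3) come from
$\log(1+\pi)^i$ and $((1+\pi)\,d/d\pi)^i(1/\pi)$ respectively.

It follows that $\Theta(H^1_\Iw(\sR(\delta')))$ is a torsion-free $\cH$-module
which agrees with $\cH*e'$ up to finite-dimensional spaces. We may therefore
define an $\cH$-linear map, a component of Perrin-Riou's regulator, by
\[
\Reg:Y_\cH\to\Frac\cH,\qquad \pr(\Theta y)=\Reg(y)*e'.
\]

\begin{proposition}\label{prop:centre}
There is a frame $(w,M)$ of $P\otimes\Frac\cH$ such that $\Reg=h(\cdot,M)$ and
\[
u(w,M)\sim(-1)^{e(V)}u_T .
\]
\end{proposition}

\begin{proof}
Write $w=\nu w_0$, where $\nu$ is a distinguished polynomial and $w_0$ is
unimodular over the principal ideal domain $\Lambda[1/p]$. Then $\nu(0)\neq0$
and $\deg\nu=\dim_LH^2(C\otimes\cH)$. Put $Z=H^1_\Iw(\sR(\delta'))$, and let
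$Z_0\subset Z$ be the image of $Y_\cH$ in the exact sequence
\[
H^1_\Iw(\sR(\delta))\to Y_\cH\to Z\to H^2_\Iw(\sR(\delta))\to
H^2(C\otimes\cH)\to H^2_\Iw(\sR(\delta'))\to0 .
\]
We first find $\deg\nu$ and a generator $\xi$ of the image of $\Reg$.

The exceptions in (R2) and (R3) arise only in case (St) with $\eta(p)=1$,
where $\delta=x^k|x|\eta$ and $\delta'=x^{1-k}\eta$. The relevant lines then
have character $\eta$, for (R3) applied to $\delta$ and (R2) applied to
$\delta'$, and character $x^{-1}\eta$, for (R3) applied to $\delta'$ when $k=1$.
They matter only if this character is trivial on $\Delta$. So there are three
cases.
\begin{enumerate}
\item[(i)] \emph{None of these lines contributes.} Then $\nu=1$, $Z_0=Z$, and
$\Theta:Z\to\cH*e'$ is bijective. So $\xi=1$.
\item[(ii)] \emph{$p=3$, $k=1$, $\eta$ is ramified and $\eta(p)=1$.} Then
$H^2_\Iw(\sR(\delta))=0$, so $Z_0=Z$ and $\deg\nu=1$. The map $\Theta$ is
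injective on $Z$, and its image contains $\cH*e'$ with codimension one. So
$\xi=(X-x_0)^{-1}$ for some $x_0\in\vp\OO$.
\item[(iii)] \emph{$\eta=1$, that is, $e(V)=1$.} Then
$H^2_\Iw(\sR(\delta))=\cH/X$ and $H^2_\Iw(\sR(\delta'))=0$. As $\nu(0)\neq0$, we
get $\nu=1$ and $Z/Z_0\cong\cH/X$. The map $\Theta$ sends $Z$ onto $X\cH*e'$,
and its kernel $Z_1$ is a line killed by $X$. So $\xi=X$ if
$Z_1\not\subset Z_0$, and $\xi=X^2$ if $Z_1\subset Z_0$.
\end{enumerate}

The functional $\xi^{-1}\Reg$ maps the direct summand
$w^\perp\subset P\otimes\cH$ onto $\cH$ and kills $w_0$. It therefore equals
$h(\cdot,m)$ for some $m\in w^\perp$. Over $\Frac\cH$, its kernel on the plane
$w^\perp/w$ is spanned by the image of $H^1_\Iw(\sR(\delta))$. By (b) this line
is its own orthogonal complement, so it contains $m$. Thus $m$ is isotropic,
and $(w_0,m)$ is a frame \emph{over $\cH$}. In particular $u(w_0,m)$ is a unit
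of $\cH$. With $M=\xi^\iota m$, we have $\Reg=h(\cdot,M)$ and
\[
u(w,M)=\frac{\nu\,\xi^\iota}{\nu^\iota\,\xi}\,u(w_0,m)
\sim(-1)^{\deg\nu+\deg\xi}\,u(w_0(0),m(0)).
\]
By \eqref{eq:families}, the last factor is $u_T$ if the class of $m(0)$ lies in
$H^1_f(\Qp,V)$, and $-u_T$ if it does not.

Suppose $\xi\neq X^2$. Then $\Theta$ is injective on $Z_0$. Since $\Reg(m)=0$,
the class $m$ comes from $H^1_\Iw(\sR(\delta))$, and $m(0)\in H^1_f$ by
\eqref{eq:BK}. Also $\deg\nu+\deg\xi=e(V)$, which gives the result.

Suppose $\xi=X^2$. Since $m$ generates the kernel of $\Reg$, it maps to a
generator of $Z_1$. We have $Z_1\cap XZ=0$, because $X$ kills $Z_1$ and $Z/Z_1$
is torsion-free. By (b), $m(0)$ has non-zero image in $H^1(\sR(\delta'))$, so
$m(0)\notin H^1_f$ by \eqref{eq:BK}. Hence $u(w,M)\sim-u_T$, as required.
\end{proof}

\subsection{The sign at the boundary}
We now compute $u(w,M)$ a second time, using the classes of
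Lemma \ref{lem:classes}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Lift $\ol y_1,\ol y_2$ to $y_1,y_2\in Y$, and represent these by vectors in
$w^\perp$. Choose $w^*\in P\otimes\Lambda_{(\vp)}$ with $h(w^*,w)=1$, and put
\[
\beta=h(y_1,y_2),\qquad\omega=\det(w,y_1,w^*,y_2).
\]
By Lemma \ref{lem:classes}(2), we have $h(y_1,y_1)\in\vp\Lambda$ and
$\beta^\iota\sim-\beta$, and the Gram matrix of $y_1,y_2$ is invertible over
$\Lambda_{(\vp)}$. So $\beta$ and $\omega$ are units of $\Lambda_{(\vp)}$. The
determinant $\omega$ does not depend on the representatives or on $w^*$, and
the same is true modulo $\vp$. Hence \emph{the reduction of $\omega/\beta$ in
$\F((X))$ is the same for $T$ and for $T'$.}

Put $A_i=\Reg(y_i)$ and $\rho=\max(|A_1|_r,|A_2|_r)>0$. We write $f=O(t)$ if
$|f|_r\leq(1+o(1))t$ as $r\to1$. Every element of $\Lambda_{(\vp)}$ or of
$\OO_{\mathcal E}^\dagger$ is $O(1)$.

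By Lemma \ref{lem:classes}(1), the elements $z_i=\Theta y_i$ form a basis of
$D^\dagger$, and $\sigma z_i-z_i\in\vp D^\dagger$. Write $\pr(z_i)=f_ie'$. By
Lemma \ref{lem:estimate}, either $f_i\sim A_i(\pi)$ or both vanish. Expanding
$\sigma z_i-z_i$ in the basis $z_1,z_2$ and applying $\pr$, we find
\[
\delta'(-1)\sigma(f_i)=f_i+O(|\vp|\rho).
\]
The substitution $X\mapsto\pi$ carries $\iota$ to $\sigma$. Therefore
\begin{equation}\label{eq:key}
A_i^\iota\sim\delta'(-1)A_i\qquad\text{whenever }|A_i|_r\geq|\vp|^{1/2}\rho .
\end{equation}

Write $M\equiv ay_1+by_2$ modulo $w$, with $a,b\in\Frac\cH$. Since
$A_i=h(y_i,M)$,
\[
A_1=a^\iota h(y_1,y_1)+b^\iota\beta,\qquad
A_2=a^\iota\beta^\iota+b^\iota h(y_2,y_2).
\]
Inverting the Gram matrix gives $a,b=O(\rho)$, and so
$b^\iota\beta=A_1+O(|\vp|\rho)$. If $A_i\neq0$, we may use $y_i/A_i$ as the
vector dual to $M$, so that $u(w,M)=\det(w,M,w^*,y_i)/A_i$. For each $r$ there
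are two possibilities.

If $|A_1|_r\geq|\vp|^{1/2}\rho$, then $b^\iota\beta\sim A_1$, and
\eqref{eq:key} gives
\[
u(w,M)=-\frac{b\,\omega}{A_1}\sim-\frac{A_1^\iota}{A_1}\cdot
\frac{\omega}{\beta^\iota}\sim\delta'(-1)\frac\omega\beta .
\]
Otherwise $|A_2|_r=\rho$ and $b=O(|\vp|^{1/2}\rho)$. Then
$a^\iota\beta^\iota\sim A_2$, and \eqref{eq:key} gives
\[
u(w,M)=\frac{a\,\omega}{A_2}\sim\frac{A_2^\iota}{A_2}\cdot\frac\omega\beta
\sim\delta'(-1)\frac\omega\beta .
\]

Comparing with Proposition \ref{prop:centre} and \eqref{eq:eps}, we obtain
$-\hat\eps(V)u_T\sim\omega/\beta$. By \eqref{eq:uT}, the reduction of
$\omega/\beta$ therefore has valuation zero and constant term
$-\hat\eps(V)u(\cF(T))$. The same argument applies to $T'$, so
\[
\hat\eps(V)\,u(\cF(T))=\hat\eps(V')\,u(\cF(T')).
\]
The theorem now follows from \eqref{eq:families}.
\end{proof}

\section{The parity conjecture}\label{sec:parity}

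Fix an isomorphism $\ol\Q_p\cong\mathbb C$ inducing $\lambda$, and put
$V=V_{g,\lambda}\otimes L$. Since $p$ is totally split, this isomorphism
matches the real places of $F$ with the places $v\mid p$. We index the weights
$k_v$ accordingly.

\subsection{Galois representations}
We use local--global compatibility in the following form. At every finite
place $v$, the Frobenius-semisimplified Weil--Deligne representation of $V$
corresponds to $\Pi_v$. For $v\mid p$, the representation $V|_{G_{F_v}}$ is de
Rham with Hodge--Tate weights $k=k_v/2$ and $1-k$, where $\chi$ has weight $1$.
See \cite{Sai,Ski,LiuT} for the places above $p$.

\begin{lemma}\label{lem:good}
If $v\mid p$ and $\Pi_v$ is not supercuspidal, then $V|_{G_{F_v}}$ is good for
$L$ large enough.
\end{lemma}

\begin{proof}
The Weil--Deligne representation has a stable line; let $\mu$ be its
character. If $\Pi_v$ is special, the line is $\ker N$ and (St) holds.
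Otherwise $N=0$, and $\Pi_v$ is induced from $\mu|x|^{-1/2}$ and its inverse.
As $\Pi_v$ is unitary and generic, the complex absolute value of $\mu(p)$ lies
strictly between $p^{-1}$ and $1$, so (PS) holds.

By \cite[Thm.~A]{Ber}, the line gives a saturated submodule $\sR(x^k\mu)$ of
$\Drig(V|_{G_{F_v}})$, provided that it is not the line of the Hodge
filtration. If there are two stable lines, we can choose one that is not. If
there is only one, then $\mu(p)$ has valuation $-1$ or $-1/2$. This is less
than $k-1$, so by weak admissibility the line is not the Hodge line.
\end{proof}

For congruent global lattices $T,T'$ and any finite place $v$, define
$\kappa_v(T,T')$ as in Section \ref{sec:local}, with $F_v$ in place of $\Qp$.
Write $\eps_v$ for the local root number. These are the results on parity that
we quote.

\begin{theorem}[{\cite[Thm.~1.4]{MR}, \cite{NekI}}]\label{thm:MR}
Let $p$ be odd. Let $T,T'$ be congruent lattices in irreducible geometric
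two-dimensional representations $V,V'$ of $G_F$ with determinant $\chi$. Then
\[
\dim H^1_f(F,V)-\dim H^1_f(F,V')\equiv\sum_{v\nmid\infty}\kappa_v(T,T')\pmod2,
\]
and $(-1)^{\kappa_v(T,T')}=\eps_v(V)/\eps_v(V')$ for every finite $v\nmid p$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~C]{NekII}}]\label{thm:wt2}
For $p$ odd, the congruence in Theorem \ref{thm:main} holds for cuspidal
Hilbert newforms of parallel weight $2$ and trivial central character.
\end{theorem}

\subsection{A congruence with parallel weight $2$}
We exchange weight for level at $p$ in the classical way (cf.~\cite{AS}). A
wildly ramified character at $p$ makes the resulting form cuspidal, even when
$V$ is residually reducible.

\begin{proposition}\label{prop:congruence}
Under the hypotheses of Theorem \ref{thm:main}, there is a cuspidal newform
$g'$ of parallel weight $2$ and trivial central character, principal series at
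every $v\mid p$, such that for $L$ large enough $V$ and the Galois
representation $V'$ of $g'$ contain congruent lattices.
\end{proposition}

\begin{proof}
Let $B$ be the totally definite quaternion algebra over $F$ with no finite
ramification if $d$ is even, and with finite ramification only at $v_0$ if $d$
is odd. Then $\Pi$ transfers to $G=B^\times/F^\times$. Choose a compact open
subgroup $U=\prod_vU_v$ of $G(\A_{F,f})$ fixing a non-zero vector of the
transfer. We may arrange that $U_v$ is the image of $\Gamma_0(p^n)$ for all
$v\mid p$, with $n\geq2$, and that $U_v$ is torsion-free at some other place.
For an $\OO$-module $W$ with an action of $U_p=\prod_{v\mid p}U_v$, put
\[
S(W)=\{f:G(F)\backslash G(\A_{F,f})\to W\ \mid\
f(xu)=u_p^{-1}f(x)\text{ for all }u\in U\}.
\]
The groups $G(F)\cap xUx^{-1}$ are finite, hence trivial. So $S(W)$ is
functorially a finite sum of copies of $W$. In particular $S$ is exact and
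$S(W)/\vp=S(W/\vp)$.

Let $\mathfrak m$ be the maximal ideal of the unramified Hecke algebra over
$\OO$ defined by $g$ modulo $\vp$. It lies in the support of $S(W_0/\vp)$,
where
\[
W_0=\bigotimes_{v\mid p}\Sym^{k_v-2}\OO^2\otimes{\det}^{1-k_v/2}.
\]
It therefore lies in the support of $S(\ol\theta)$ for some Jordan--H\"older
factor $\ol\theta$ of $W_0/\vp$. As $U_p$ is upper triangular modulo $p$, the
factor $\ol\theta$ is a product of characters
$\left(\begin{smallmatrix}t_1&*\\ *&t_2\end{smallmatrix}\right)\mapsto
\ol\theta_v(t_1/t_2)$, with $\ol\theta_v$ a character of $\F_p^\times$. Lift
$\ol\theta_v$ to a character $\theta_v$ of $\Zp^\times$ of conductor $p^n$, by
multiplying its Teichm\"uller lift by a character of $p$-power order. This
gives a lift $\theta$ of $\ol\theta$, and $\mathfrak m$ lies in the support of
the finite free $\OO$-module $S(\theta)$. So some automorphic representation
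$\Pi'$ of $G$ contributing to $S(\theta)[1/p]$ has Hecke eigenvalues congruent
to those of $g$.

Since $p$ is odd, $\theta_v^2$ also has conductor $p^n$. Thus
$\mathrm{SL}_2(\Qp)$ acts non-trivially on $\Pi'_v$, and $\Pi'$ transfers to a
cuspidal newform $g'$ of parallel weight $2$ and trivial central character. A
twist of $\Pi'_v$ by a character extending $\theta_v^{\pm1}$ has a
$\Gamma_1(p^n)$-fixed vector and central character of conductor $p^n$. The
conductor of a special or supercuspidal representation strictly exceeds that
of its central character (cf.~\cite[Lem.~3.3]{Tem}). So $\Pi'_v$ is a
principal series.

By the Chebotarev and Brauer--Nesbitt theorems, the reductions of $V$ and $V'$
have the same semisimplification. Each has a lattice with semisimple reduction
over $L(\vp^{1/2})$: if a reduction is upper triangular, conjugate by
$\mathrm{diag}(\vp^{1/2},1)$. These two reductions are isomorphic. After
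scaling one alternating form by a unit, the lattices are congruent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g'$ and congruent lattices $T\subset V$, $T'\subset V'$ as in
Proposition \ref{prop:congruence}. A real place of weight $k_v$ has root number
$(-1)^{k_v/2}$. So the sign of the functional equation of $g$ is
\[
\eps(g)=\prod_{v\nmid p\infty}\eps_v(V)\prod_{v\mid p}\hat\eps(V|_{G_{F_v}}),
\]
and likewise for $g'$. By Lemma \ref{lem:good}, Theorem \ref{thm:local} applies
at every $v\mid p$. Together with Theorem \ref{thm:MR}, it gives
\[
(-1)^{\dim H^1_f(F,V)-\dim H^1_f(F,V')}
=\prod_{v\nmid\infty}(-1)^{\kappa_v(T,T')}=\eps(g)/\eps(g').
\]
By Theorem \ref{thm:wt2}, $(-1)^{\dim H^1_f(F,V')}=\eps(g')$. Hence
$(-1)^{\dim H^1_f(F,V)}=\eps(g)=(-1)^{\ord_{s=0}L(V,s)}$.
\end{proof}

\end{document}
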